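# A short proof by duality of existence for mean field games with unbounded coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shaposhnikov and Shatilovich proved that mean field games with degenerate diffusion and rapidly growing coefficients have equilibria under a Lyapunov condition. We give a short, self-contained proof. One comparison inequality for the optimal value replaces both their construction of couplings and the existence and uniqueness theory for Fokker–Planck–Kolmogorov equations. The proof uses neither the superposition principle nor stochastic calculus, and it removes a global growth assumption.

## 1. The theorem

### 1.1 Statement

We write $m(\psi)=\int\psi\,dm$, and $\|\cdot\|$ is the Hilbert–Schmidt norm. Fix $T>0$, a nonempty closed convex set $U\subset\mathbb R^{d_1}$, and:

- a function $0\le V\in C^2(\mathbb R^d)$ tending to $\infty$ at infinity, and a probability measure $\nu$ with $\nu(V)<\infty$;
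- a continuous function $W$ with $0\le W\le V$ and $W/V\to0$ at infinity;
- a continuous increasing convex function $h$ on $[0,\infty)$ with $h(0)=0$ and $h(r)/r\to\infty$. Its Legendre transform is $h^*$, and $h(u)$ means $h(|u|)$.

A *flow* is a weakly continuous curve $\sigma=(\sigma_t)_{t\in[0,T]}$ of probability measures on $\mathbb R^d$. Put
$$\mathcal M_R=\{\text{flows }\sigma:\ \sup_t\sigma_t(V)\le R\},\qquad \mathcal M=\bigcup_R\mathcal M_R,\qquad w(\sigma)=\sup_t\sigma_t(W).$$
Convergence of flows means weak convergence at every $t$.

For each $\sigma\in\mathcal M$ we are given Borel coefficients $A_\sigma(t,x)$, $b_\sigma(t,x)$, $Q_\sigma(t,x)$ and Borel costs $f_\sigma(t,x,u)$, $g_\sigma(x)$. The matrix $A_\sigma$ is symmetric and nonnegative definite. Set
$$S_\sigma=\sqrt{A_\sigma},\qquad \beta_\sigma=b_\sigma+Q_\sigma u,\qquad L_\sigma\psi(t,x,u)=\operatorname{tr}(A_\sigma\nabla^2\psi)+\beta_\sigma\cdot\nabla\psi .$$
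We assume the following, with a constant $\kappa\ge1$.

**(A1)** For each $t$, the functions $A_\sigma,b_\sigma,Q_\sigma,f_\sigma,g_\sigma$ are continuous in $(x,u)$. If $\sigma^n\to\sigma$ in some $\mathcal M_R$, then for each $t$ they converge locally uniformly in $(x,u)$. For every ball $B$ and every $R$, the coefficients $A,b,Q$ are bounded on $[0,T]\times B\times\mathcal M_R$.

**(A2)** $\operatorname{tr}(A_\sigma\nabla^2V)+b_\sigma\cdot\nabla V+h^*(|Q_\sigma^\top\nabla V|)\le\kappa\,(V+\sigma_t(V)+w(\sigma))$.

**(A3)** The cost $f_\sigma$ is convex in $u$, $|g_\sigma|\le\kappa(W+w(\sigma))$, and
$$h(u)-\kappa(W+w(\sigma))\le f_\sigma\le\kappa\,(h(u)+W+w(\sigma)).$$

**(A4)** For every $\sigma\in\mathcal M$ and every ball $B$ there is $K>0$ such that, for $x,y\in B$ and all $t,u$,
$$\|S_\sigma(t,x)-S_\sigma(t,y)\|^2+(\beta_\sigma(t,x,u)-\beta_\sigma(t,y,u))\cdot(x-y)\le K(1+|u|)|x-y|^2 .$$

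Call $(\eta,v)$ a *$\sigma$-solution* if $\eta$ is a flow, $v:[0,T]\times\mathbb R^d\to U$ is Borel, $h(v)\in L^1(\eta_t\,dt)$, and the Fokker–Planck–Kolmogorov (FPK) equation holds:
$$\eta_t(\psi)=\nu(\psi)+\int_0^t\!\!\int L_\sigma\psi(s,x,v(s,x))\,\eta_s(dx)\,ds\qquad(\psi\in C_c^\infty,\ t\in[0,T]).\tag{1}$$

**Theorem.** *Under (A1)–(A4) there are $\mu\in\mathcal M$ and $u^*$ such that $(\mu,u^*)$ is a $\mu$-solution and minimises*
$$\int_0^T\!\!\int f_\mu(t,x,v(t,x))\,\eta_t(dx)\,dt+\eta_T(g_\mu)$$
*among all $\mu$-solutions $(\eta,v)$.*

### 1.2 Previous results

Lacker [L] proved existence for Lipschitz coefficients of linear growth, using relaxed controls and Kakutani's theorem. Formulations by occupation measures appear in [DLT, GHZZ]. The best result I know for rapidly growing coefficients is Theorem 2.1 of Shaposhnikov and Shatilovich [SS], and theirs is the only proof of it that I know.

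Their theorem has the conclusion above. Conditions (A1)–(A3) are their (H1), (H2.1) and (H3). Their "$V$-weak" convergence agrees with ours on $\mathcal M_R$, by uniform integrability. In place of (A4) they make two global assumptions, with $C$ and $\Theta\ge0$ depending on $\sigma$ and with $t$ suppressed:

- (H2.2) $\|S(x)-S(y)\|^2+(b(x)-b(y))\cdot(x-y)\le C(1+V(x)+V(y))|x-y|^2$, and $\|Q(x)-Q(y)\|\le(\Theta(x)+\Theta(y))|x-y|$.
- (H2.3) $\|A\|+|b|+h^*(\|Q\|)+h^*(\Theta)\le CV$.

These imply (A4), because $\Theta\le h(1)+h^*(\Theta)$ is then locally bounded. So the theorem above contains [SS, Theorem 2.1].

### 1.3 What is new

**A simpler proof.** The main difficulty is to show that the optimal value is upper semicontinuous in $\sigma$. For this, [SS, Lemma 3.4] approximates each $\sigma$-solution by relaxed $\sigma^n$-solutions. That requires solving a degenerate FPK equation on $\mathbb R^{2d}$ with a Borel drift and a prescribed marginal. The construction has nine steps and three nested approximations, and it relies on existence and uniqueness theorems from [BKRS]. Passing to stochastic equations would move this work into the superposition principle [T].

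We construct no approximating solutions. Instead, we bound the value through smooth test functions (Lemma 3). A maximum over one variable transfers a test function from one equation to another (Lemma 4), with an error that does not depend on the test function. The resulting inequality (Proposition 5) gives solvability of the FPK equation, the a priori bound on the value, and upper semicontinuity.

Beyond textbook analysis, we use only the Kakutani–Fan–Glicksberg theorem [G]: *a correspondence from a nonempty compact convex subset of a Hausdorff locally convex space to itself, with closed graph and nonempty convex values, has a fixed point.*

**Weaker hypotheses.** The growth bound (H2.3) is not needed. For example, take $d=1$, $U=\mathbb R$, $A=Q=1$, $b=-x^3$, $f_\sigma=u^2+|x-\int y\,\sigma_t(dy)|$ and $g=0$. With $V=1+x^2$, $W=|x|$ and $h(r)=r^2$, our theorem covers every $\nu$ with a finite second moment. Condition (H2.3) forces a finite third moment, whatever $V$ is chosen.

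**Credit for the ingredients.** The outer scheme of relaxation, fixed point and barycentre follows [L, SS]. The moment bound, the doubled operator and the logarithmic penalty are standard and all appear in [SS]. Duality between occupation measures and smooth subsolutions is classical [FV]. Lemma 4 combines sup-convolution [CIL] with Krylov's method of shaking and mollifying [K], which was applied to such duality in [BGQ].

## 2. Plans

For each $\varepsilon>0$ there is $C_\varepsilon$ such that
$$W\le\varepsilon V+C_\varepsilon,\qquad |u|\le\varepsilon h(u)+C_\varepsilon.\tag{2}$$
By (A2) and Young's inequality,
$$L_\sigma V\le\kappa\,(V+\sigma_t(V)+w(\sigma))+h(u).\tag{3}$$
On $\mathcal M_R$ we have $\sigma_t(V)+w(\sigma)\le2R$.

Fix a smooth concave nondecreasing $\Phi$ on $[0,\infty)$ that is the identity on $[0,1]$ and constant on $[2,\infty)$. Put $\Phi_k(r)=k\Phi(r/k)$. Then $0\le\Phi_k'\le1$ and $r\Phi_k'(r)\le\Phi_k(r)\le r$. Each differential operator $\mathcal L$ below satisfies $\mathcal L\varphi(Z)\le\varphi'(Z)\mathcal LZ$ for concave $\varphi\in C^2$, by the chain rule. Hence, for $Z,\theta\ge0$,
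$$\mathcal LZ\le\kappa Z+\theta\ \text{ on }\{Z\le2k\}\quad\Longrightarrow\quad\mathcal L\Phi_k(Z)\le\kappa\Phi_k(Z)+\theta\ \text{ everywhere}.\tag{4}$$

A *plan* is a pair $p=(\Pi,\rho)$. Here $\rho$ is a probability measure on $\mathbb R^d$, and $\Pi$ is a nonnegative measure on $[0,T]\times\mathbb R^d\times U$ with time marginal $dt$ and $H(p):=\Pi(h)<\infty$. Put
$$N(p)=\Pi(V+h)+\rho(V),\qquad J_\sigma(p)=\Pi(f_\sigma)+\rho(g_\sigma).$$
The cost $J_\sigma(p)$ is defined and finite when $N(p)<\infty$.

A *test function* is a function $\phi\in C^2(\mathbb R\times\mathbb R^d)$ that depends only on $t$ when $x$ lies outside some ball. With $\phi_t=\phi(t,\cdot)$ and $G_\sigma=\partial_t+L_\sigma$, put
$$\mathcal E_\sigma(p,\phi)=\nu(\phi_0)+\Pi(G_\sigma\phi)-\rho(\phi_T).$$
This is finite, since $|G_\sigma\phi|\le C(1+|u|)$. The plan is *$\sigma$-admissible* if $\mathcal E_\sigma(p,\phi)=0$ for all test functions $\phi$.

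Countably many test functions suffice. Take $\zeta\in C_c^\infty$ equal to $1$ near $0$, and let $\mathcal D$ be the set of functions $x^\alpha\zeta(x/n)$. Enumerate the products $t^j\psi(x)$, with $j\ge0$ and $\psi\in\mathcal D$, as $\phi^1,\phi^2,\dots$. The functional $\mathcal E_\sigma(p,\cdot)$ vanishes on functions of $t$ alone. So, by polynomial approximation in $C^2$, the plan $p$ is admissible as soon as $\mathcal E_\sigma(p,\phi^i)=0$ for all $i$.

**Lemma 1 (limits).** *Let $\sup_nN(p_n)<\infty$ and $\sigma^n\to\sigma$ in $\mathcal M_R$. Along a subsequence, $p_n$ converges weakly to a plan $p$ with $N(p)<\infty$, and*
$$J_\sigma(p)\le\liminf J_{\sigma^n}(p_n),\qquad \mathcal E_{\sigma^n}(p_n,\phi)\to\mathcal E_\sigma(p,\phi)\quad\text{for every test function }\phi.$$

*Proof.* Prokhorov's theorem gives $p$. Let $F_n,F\ge0$ be Borel and continuous in $(x,u)$, with $F_n\to F$ locally uniformly for each $t$. We claim that $\liminf\Pi_n(F_n)\ge\Pi(F)$.

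For $0\le\chi\in C_c(\mathbb R^d\times U)$, dominated convergence gives $F_n\wedge\chi\to F\wedge\chi$ in $L^1([0,T];C_0(\mathbb R^d\times U))$. The measures $\Pi_n,\Pi$ are functionals of norm at most $1$ on this space, and $\Pi_n\to\Pi$ on its dense subspace of continuous functions. So $\Pi_n(F_n\wedge\chi)\to\Pi(F\wedge\chi)$. Letting $\chi\uparrow\infty$ proves the claim.

By (2), the functions $f_{\sigma^n}$ and $\pm G_{\sigma^n}\phi$ become nonnegative when we add $\varepsilon(V+h)$ and a constant independent of $n$. Apply the claim and let $\varepsilon\to0$, using the bound on $N(p_n)$. The terminal terms are treated in the same way, without $t$ and $u$. ∎

**Lemma 2 (flows).** *Let $\sigma\in\mathcal M$. Every $\sigma$-solution $(\eta,v)$ gives a $\sigma$-admissible plan $(\delta_{v(t,x)}(du)\,\eta_t(dx)\,dt,\ \eta_T)$.*

*Conversely, let $p$ be $\sigma$-admissible. Then the $(t,x)$-marginal of $\Pi$ is $\mu_t\,dt$ for a unique flow $\mu=\mu^p$. It satisfies $\mu_T=\rho$ and, for all $t$ and all $\psi\in C_c^\infty$,*
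$$\mu_t(\psi)=\nu(\psi)+\Pi(1_{[0,t]}L_\sigma\psi),\tag{5}$$
$$\mu_t(V)\le e^{\kappa T}\big(\nu(V)+H(p)+\kappa Tw(\sigma)\big)+\kappa\int_0^te^{\kappa(t-s)}\sigma_s(V)\,ds.\tag{6}$$
*In particular, $N(p)<\infty$.*

*Proof.* For any plan, write the $(t,x)$-marginal as $\tilde\mu_t\,dt$. For $\psi\in C^2$ constant outside a ball, let $\ell_t(\psi)$ be the right side of (5). It is absolutely continuous in $t$. For smooth $a=a(t)$, integration by parts gives
$$\mathcal E_\sigma(p,a\psi)=\int_0^Ta'(t)\,[\tilde\mu_t(\psi)-\ell_t(\psi)]\,dt+a(T)\,[\ell_T(\psi)-\rho(\psi)].$$
This proves the first assertion. For admissible $p$, it shows that $\tilde\mu_t(\psi)=\ell_t(\psi)$ for a.e. $t$ and that $\rho(\psi)=\ell_T(\psi)$.

Take $\psi=\Phi_k(V)$. By (3) and (4),
$$\ell_t(\psi)\le\nu(V)+H(p)+\kappa Tw(\sigma)+\kappa\int_0^t\big(\ell_s(\psi)+\sigma_s(V)\big)\,ds.$$
Gronwall's inequality and $k\to\infty$ give (6) for $\tilde\mu_t$, for a.e. $t$.

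Thus, for $s$ in a set of full measure, the measures $\tilde\mu_s$ are uniformly tight and agree with $\ell_s$ on $\mathcal D$. Since $\mathcal D$ determines measures, they converge, as $s$ tends to any given $t$ within this set, to a probability measure $\mu_t$ that agrees with $\ell_t$ on $\mathcal D$. Then $\mu$ is a flow satisfying (6), with $\mu_T=\rho$ and $\mu_t=\tilde\mu_t$ a.e. Continuity in $t$ gives (5) and uniqueness. ∎

Define $\operatorname{val}(\sigma)=\inf\{J_\sigma(p):p\text{ is }\sigma\text{-admissible}\}$, with $\inf\emptyset=+\infty$. A plan attaining the infimum is *$\sigma$-optimal*.

## 3. The comparison inequality

In this section fix $\sigma\in\mathcal M_R$ and $\varepsilon\in(0,1]$, and drop the subscript $\sigma$. For a test function $\phi$ put
$$a_\phi(t)=\inf_{x,u}\,(f+\varepsilon V+G\phi),\qquad c_\phi=\inf_x\,(g+\varepsilon V-\phi_T).$$
By (A3) and (2), $f+\varepsilon V+G\phi\ge\frac\varepsilon2(V+h)-C$, and similarly $c_\phi$ is finite. The first infimum can be taken over a dense sequence, so $a_\phi$ is bounded and Borel.

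**Lemma 3 (duality).** *Let $\lambda\in\mathbb R$. If $\nu(\phi_0)+\int_0^Ta_\phi\,dt+c_\phi\le\lambda$ for every test function $\phi$, then $\operatorname{val}(\sigma)\le\lambda$.*

*Proof.* Work on the convex set of all plans with $N<\infty$, admissible or not. Put
$$J^\varepsilon(p)=J(p)+\varepsilon\Pi(V)+\varepsilon\rho(V)\ \ge\ \tfrac\varepsilon2N(p)-C.$$
Given $\phi$ and $\delta>0$, choose for each $t$ the first point of the dense sequence at which $a_\phi(t)$ is attained to within $\delta$. Choose also a point at which $c_\phi$ is attained to within $\delta$. These points stay in a bounded set, so the Dirac masses at them form a plan with $N<\infty$. Hence
$$\inf_p\,[J^\varepsilon(p)+\mathcal E(p,\phi)]\le\lambda\qquad\text{for every }\phi.\tag{7}$$

By Lemma 1, the function $J^\varepsilon+k\sum_{i\le k}\mathcal E(\cdot,\phi^i)^2$ has a minimiser $p_k$. Differentiating along segments from $p_k$ shows that $p_k$ also minimises the affine function $J^\varepsilon+\mathcal E(\cdot,\phi)$, where $\phi=2k\sum_{i\le k}\mathcal E(p_k,\phi^i)\,\phi^i$. By (7),
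$$J^\varepsilon(p_k)+2k\sum_{i\le k}\mathcal E(p_k,\phi^i)^2\le\lambda.$$
So $N(p_k)$ is bounded and $\mathcal E(p_k,\phi^i)\to0$ for each $i$. Lemma 1 gives an admissible limit plan with $J\le\lambda$. ∎

Now let $G'$ be a second operator, with coefficients $S',\beta'$. It is either $G_{\sigma'}$ for some $\sigma'\in\mathcal M$, or $\partial_t$, in which case $S'=0$ and $\beta'=0$. Let $p'=(\Pi',\rho')$ be a plan admissible for $G'$, that is,
$$\rho'(\phi_T)-\nu(\phi_0)=\Pi'(G'\phi)\qquad\text{for all test functions }\phi.\tag{8}$$
We write $y$ for its space variable. On functions $F(t,x,y)$ define the doubled operator
$$\mathbb GF=\partial_tF+\beta(t,x,u)\cdot\nabla_xF+\beta'(t,y,u)\cdot\nabla_yF+\operatorname{tr}(\Sigma\Sigma^\top\nabla^2_{x,y}F),\qquad\Sigma=\begin{pmatrix}S(t,x)\\S'(t,y)\end{pmatrix}.$$
It agrees with $G$ on functions of $(t,x)$.

**Lemma 4 (maximising over $x$).** *Let $F\in C^2(\mathbb R\times\mathbb R^{2d})$ be independent of $y$ for $y$ outside a ball. Assume that $F\to-\infty$ as $|x|\to\infty$, uniformly in $y$ and locally uniformly in $t$. Put $\bar F(t,y)=\max_xF(t,x,y)$. If $\mathbb GF(t,x,y,u)\ge\gamma(t,y,u)$ everywhere, with $\gamma\in L^1(\Pi')$, then*
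$$\rho'(\bar F_T)-\nu(\bar F_0)\ge\Pi'(\gamma).$$

*Proof.* For $z\in\mathbb R^{1+d}$ with $|z|\le r\le1$, let $F^z$ and $\bar F^z$ be the translates of $F$ and $\bar F$ by $z$ in the variables $(t,y)$. For $t\in[0,T]$, all maximisers of $F^z(t,\cdot,y)$ lie in one ball $B$. We have
$$\mathbb GF^z\ge\gamma-\omega(r)(1+|u|)\quad\text{for }x\in B,\qquad\text{where }\omega(r)\to0\text{ as }r\to0.\tag{9}$$
Indeed, the derivatives of $F$ are uniformly continuous on $[-1,T+1]\times B\times\mathbb R^d$. The coefficients are locally $O(1+|u|)$, and the terms containing $S'$ or $\beta'$ vanish for large $|y|$.

Fix $(t,y,u)$. For each $z$ let $x\in B$ maximise $F^z(t,\cdot,y)$. Let $\xi$ be uniform on $\{\pm\sqrt2\}^d$, so that it has mean $0$ and covariance $2I$. For $s>0$ put
$$X_s=x+s\beta(t,x,u)+\sqrt s\,S(t,x)\xi,\qquad Y_s=y+s\beta'(t,y,u)+\sqrt s\,S'(t,y)\xi .$$
By the choice of $x$ and Taylor's formula,
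$$\mathbb E\bar F^z(t+s,Y_s)-\bar F^z(t,y)\ \ge\ \mathbb EF^z(t+s,X_s,Y_s)-F^z(t,x,y)\ =\ s\,\mathbb GF^z(t,x,y,u)+o(s),$$
where $o(s)$ is uniform in $z$.

Insert (9). The resulting lower bound does not depend on $z$, and neither does $Y_s$. Average in $z$ against a smooth probability density supported in $\{|z|\le r\}$. This replaces $\bar F^z$ by a mollification $\phi^{(r)}$ of $\bar F$, which is a test function. Dividing by $s$ and letting $s\to0$ gives
$$G'\phi^{(r)}\ge\gamma-\omega(r)(1+|u|).$$
Now apply (8) and let $r\to0$. Since $\bar F$ is continuous and independent of $y$ for large $|y|$, we have $\phi^{(r)}\to\bar F$ uniformly on $[0,T]\times\mathbb R^d$. ∎

**Proposition 5 (comparison).** *Let $0\le D\in C^2(\mathbb R^{2d})$ be constant outside a compact set. Assume that*
$$D(y,y)\le\varepsilon V(y),\qquad \mathbb GD\le\kappa D+\theta(t,u),\qquad 0\le\theta\in L^1(\Pi').$$
*Put*
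$$\hat f(t,y,u)=\sup_x\,[f(t,x,u)-\varepsilon V(x)-D(x,y)],\qquad \hat g(y)=\sup_x\,[g(x)-\varepsilon V(x)-D(x,y)].$$
*Then, with $C_0$ depending only on $\kappa$, $T$ and $\nu(V)$,*
$$\operatorname{val}(\sigma)\le\Pi'(\hat f)+\rho'(\hat g)+C_0\big[\varepsilon(1+R+H(p'))+\Pi'(\theta)\big].$$

*Proof.* The functions $\hat f,\hat g$ are Borel. By (A3) and (2), $|\hat f|\le C(1+h(u))$ and $\hat g$ is bounded. Put
$$\Xi=2\varepsilon V(x)+D(x,y),\qquad \tilde\theta=\theta+2\varepsilon(2\kappa R+h(u)),\qquad M=e^{(\kappa+1)T}.$$
By (3), $\mathbb G\Xi\le\kappa\Xi+\tilde\theta$. Given a test function $\phi$, let
$$F(t,x,y)=\phi(t,x)-e^{(\kappa+1)(T-t)}\,\Xi(x,y).$$
The definitions of $a_\phi$ and $c_\phi$ give
$$\mathbb GF\ge G\phi+\Xi-M\tilde\theta\ge a_\phi-\hat f-M\tilde\theta,\qquad \bar F_T\le\hat g-c_\phi .$$
Taking $x=y$ gives $\bar F_0\ge\phi_0-3M\varepsilon V$. So Lemma 4 yields
$$\nu(\phi_0)+\int_0^Ta_\phi\,dt+c_\phi\le\Pi'(\hat f)+\rho'(\hat g)+M\,\Pi'(\tilde\theta)+3M\varepsilon\,\nu(V).$$
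The right side does not depend on $\phi$. Apply Lemma 3. ∎

## 4. Two applications

We first compare with a plan that does not move.

**Lemma 6 (best responses).** *Let $\mathcal B_R$ be the set of flows with $\sigma_t(V)\le Re^{3\kappa t}$ for all $t$. If $R$ is large enough, then for every $\sigma\in\mathcal B_R$ there is a $\sigma$-optimal plan, and every such plan satisfies $H(p)\le R$ and $\mu^p\in\mathcal B_R$.*

*Proof.* Below, $o(R)$ refers to $R\to\infty$, uniformly in $\sigma\in\mathcal B_R$ and in $p$. Constants do not depend on $R\ge1$, $\sigma$ or $p$. By (2), $w(\sigma)\le o(R)$.

Fix $u_0\in U$. Apply Proposition 5, with $Re^{3\kappa T}$ in place of $R$, to
$$G'=\partial_t,\qquad p'=(dt\otimes\nu\otimes\delta_{u_0},\ \nu),\qquad D=\theta=0.$$
By (A3) and (2), $\operatorname{val}(\sigma)\le C\varepsilon R+Cw(\sigma)+C'_\varepsilon$ for every $\varepsilon\in(0,1]$. Hence admissible plans exist, and $\operatorname{val}(\sigma)\le o(R)$.

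For any admissible $p$, estimate (6) gives
$$\mu^p_t(V)\le e^{\kappa T}H(p)+\tfrac12Re^{3\kappa t}+o(R).\tag{10}$$
By (2), $w(\mu^p)\le C\varepsilon(H(p)+R)+C_\varepsilon$ for every $\varepsilon$. So (A3) gives
$$J_\sigma(p)\ge H(p)-C\big(w(\mu^p)+w(\sigma)\big)\ge\tfrac12H(p)-o(R).$$
Thus $\operatorname{val}(\sigma)$ is finite, and $J_\sigma(p)\le\operatorname{val}(\sigma)+1$ implies $H(p)\le o(R)$. For large $R$, such plans satisfy $H(p)\le R$ and, by (10), $\mu^p\in\mathcal B_R$. In particular $N$ is bounded on them, so Lemma 1 gives a minimiser. ∎

Next we compare with a plan for a nearby flow. This is the only place where (A4) is used.

**Lemma 7 (upper semicontinuity).** *If $\sigma^n\to\sigma$ in some $\mathcal M_R$, then $\limsup_n\operatorname{val}(\sigma^n)\le\operatorname{val}(\sigma)$.*

*Proof.* Let $p'$ be $\sigma$-admissible. Let $\mathbb G_n$ be the doubled operator for $G=G_{\sigma^n}$ and $G'=G_\sigma$. Fix $\varepsilon\in(0,1]$ and an integer $k\ge1$. Take a ball $B$ containing the $1$-neighbourhood of $\{\varepsilon V\le2k\}$, and let $K$ be the constant in (A4) for $\sigma$ and $B$.

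Put $q=|x-y|^2$. On $B\times B$,
$$\mathbb G_nq=2\|S_{\sigma^n}(x)-S_\sigma(y)\|^2+2(\beta_{\sigma^n}(x)-\beta_\sigma(y))\cdot(x-y)\le(2Kq+\delta_n(t))(1+|u|).$$
Here $\delta_n\ge0$ is the error from replacing $\sigma^n$ by $\sigma$. By (A1) and continuity of the matrix square root, it is uniformly bounded and tends to $0$ for each $t$.

Define
$$Z=\varepsilon V(x)+\frac\varepsilon K\log(1+\Lambda q),\qquad D_k=\Phi_k(Z),$$
with $\Lambda$ so large that $Z>2k$ whenever $|x-y|\ge1/k$. Then $D_k$ is constant outside the compact set $\{Z\le2k\}\subset B\times B$, and
$$D_k(y,y)\le\varepsilon V(y),\qquad D_k(x,y)\ge k\ \text{ if }|x-y|\ge1/k.\tag{11}$$
By (3) and concavity of the logarithm, $\mathbb G_nZ\le\kappa Z+\theta_n$ on $B\times B$, where
$$\theta_n=\varepsilon(2\kappa R+h(u))+\varepsilon\big(2+\Lambda\delta_n(t)/K\big)(1+|u|).$$
By (4), $\mathbb G_nD_k\le\kappa D_k+\theta_n$ everywhere.

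Apply Proposition 5 to $\sigma^n$ and $D_k$, and call the two suprema $\hat f_{n,k}$ and $\hat g_{n,k}$. By dominated convergence, the term with $\delta_n$ disappears as $n\to\infty$. Hence
$$\limsup_n\operatorname{val}(\sigma^n)\le\limsup_n\big[\Pi'(\hat f_{n,k})+\rho'(\hat g_{n,k})\big]+C\varepsilon,\tag{12}$$
with $C$ independent of $k$ and $\varepsilon$.

By (A3) and (2), $f_{\sigma^n}-\varepsilon V\le\kappa h(u)+C'-\frac\varepsilon2V$, with $C'$ independent of $n$ and $k$. So the functions $\hat f_{n,k}$ have a common $\Pi'$-integrable majorant. For fixed $k,t,y,u$, the same bound confines the supremum to a bounded set of $x$, uniformly in $n$. Therefore (A1), and then (11) with continuity in $x$, give
$$\limsup_k\lim_n\hat f_{n,k}(t,y,u)=\limsup_k\,\sup_x\,[f_\sigma(t,x,u)-\varepsilon V(x)-D_k(x,y)]\le f_\sigma(t,y,u).$$
The same holds for $g$. Apply Fatou's lemma in (12), first in $n$ and then in $k$, to get
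$$\limsup_n\operatorname{val}(\sigma^n)\le J_\sigma(p')+C\varepsilon.$$
Let $\varepsilon\to0$ and take the infimum over $p'$. ∎

## 5. Proof of the theorem

**A compact set of flows.** Fix $R\ge\nu(V)$ as in Lemma 6. Let $\sigma\in\mathcal B_R$, and let $\mu$ be the flow of a $\sigma$-optimal plan. By (5), (A1) and (2),
$$|\mu_t(\psi)-\mu_s(\psi)|\le C_\psi\inf_{\varepsilon>0}\big[\varepsilon R+(1+C_\varepsilon)|t-s|\big]\qquad(\psi\in C_c^\infty),\tag{13}$$
with $C_\psi$ independent of $\sigma$ and of the plan. The right side tends to $0$ with $|t-s|$.

Let $\mathcal K$ be the set of all $\mu\in\mathcal B_R$ satisfying (13). It is convex and contains the constant flow $\nu$. Give it the topology of weak convergence at each $t$, inherited from the locally convex space of all maps from $[0,T]$ to the finite signed measures.

Since (13) forces continuity in $t$, the set $\mathcal K$ is closed in the compact product $\prod_t\{m\text{ a probability}:m(V)\le Re^{3\kappa t}\}$. So $\mathcal K$ is compact. It is also metrisable, because restriction to rational times is a continuous injection into a metrisable space.

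**A fixed point.** For $\sigma\in\mathcal K$ put $\Gamma(\sigma)=\{\mu^p:p\text{ is }\sigma\text{-optimal}\}$. This is a nonempty subset of $\mathcal K$, by Lemma 6 and (13). It is convex, because the constraints, the cost and the map $p\mapsto\mu^p$ are affine.

To see that the graph is closed, let $\sigma^n\to\sigma$ and $\mu^{p_n}\to\mu$ in $\mathcal K$, with $p_n$ optimal for $\sigma^n$. Lemma 6 bounds $N(p_n)$. By Lemma 1, a subsequence converges to a $\sigma$-admissible plan $p$. Its $(t,x)$-marginal is $\mu_t\,dt$, so $\mu^p=\mu$. By Lemmas 1 and 7,
$$J_\sigma(p)\le\liminf_n\operatorname{val}(\sigma^n)\le\operatorname{val}(\sigma).$$
Thus $\mu\in\Gamma(\sigma)$. The Kakutani–Fan–Glicksberg theorem now gives $\mu\in\mathcal K$ and a $\mu$-optimal plan $p$ with $\mu^p=\mu$.

**A feedback control.** Disintegrate $\Pi=\Pi_{t,x}(du)\,\mu_t(dx)\,dt$ with a Borel kernel, and put
$$u^*(t,x)=\int_Uu\,\Pi_{t,x}(du).$$
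On the null set where this integral does not converge absolutely, put $u^*=u_0$. The map $u^*$ is Borel, and it takes values in $U$ because $U$ is closed and convex. By Jensen's inequality, $h(u^*)\in L^1(\mu_t\,dt)$. Since $L_\mu\psi$ is affine in $u$, equation (5) becomes (1). So $(\mu,u^*)$ is a $\mu$-solution.

By Jensen's inequality for $f_\mu$, its cost is at most $J_\mu(p)=\operatorname{val}(\mu)$. By Lemma 2, every $\mu$-solution has a finite cost that is at least $\operatorname{val}(\mu)$. ∎
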